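\documentclass[number,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\E}{E}
\newcommand{\secx}{\mathsf X}
\newcommand{\secu}{\mathsf U}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\begin{frontmatter}

\title{A coupling proof of the optimality of Mendo's Bernoulli factory for power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $f(p)=1-\sum_{k\geq1}c_k(1-p)^k$, where $(c_k)$ is a probability distribution, Mendo gave a Bernoulli factory that reads $f(p)/p$ inputs on average. Using a sequential Cram\'er--Rao inequality, he showed that this is optimal up to a constant factor as $p\to0$, among factories with exponential tails and under a growth condition on $f'$. A self-contained proof of a few lines is given here. Running one factory on two coupled input sequences shows that $|f(p)-f(q)|\leq|p-q|\E_p[N]$, where $N$ is the number of inputs read. Letting $q\to p$ gives Mendo's theorem. Letting $q\to0$ shows that his algorithm is exactly optimal, for every $p$, among all factories, and with no condition on $f'$.
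\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Consider independent Bernoulli variables $\secx=(X_1,X_2,\ldots)$ whose common parameter $p$ is unknown, and independent variables $\secu=(U_1,U_2,\ldots)$ that are uniform on $(0,1)$ and independent of $\secx$. A \emph{Bernoulli factory} is specified by measurable \emph{stopping functions} $\tau_n$ and \emph{output functions} $\gamma_n$, $n\geq0$, which take values in $\{0,1\}$ and do not depend on $p$. The number of inputs it reads and its output are
\begin{equation}
\label{eq:model}
N=\min\{n\geq0:\tau_n(\secu;X_1,\ldots,X_n)=1\},
\qquad
Y=\gamma_N(\secu;X_1,\ldots,X_N).
\end{equation}
Given $S\subseteq(0,1)$, the factory \emph{simulates} $f:S\to(0,1)$ if, for each $p\in S$, $N$ is almost surely finite and $Y$ equals $1$ with probability $f(p)$. It is \emph{fast} if for each $p\in S$ there are $A>0$ and $\rho<1$ with $\Pr[N>n]\leq A\rho^n$ for all $n$. This model includes the randomized and the non-randomized factories of \cite{Mendo}, in which $N\geq1$ and at most $U_1,\ldots,U_n$ are consulted by time $n$.

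The subject goes back to von Neumann \cite{vonNeumann}. Keane and O'Brien \cite{Keane} determined which functions can be simulated, and Nacu and Peres \cite{Nacu} related fast simulation to analyticity. For linear functions, upper and lower bounds on the average number of inputs were obtained by Huber \cite{Huber16}.

Generalizing a construction of W\"astlund \cite{Wastlund} for $\sqrt p$, Mendo \cite{Mendo} studied the functions
\begin{equation}
\label{eq:class}
f(p)=1-\sum_{k=1}^\infty c_k(1-p)^k,
\qquad c_k\geq0,\qquad \sum_{k=1}^\infty c_k=1,
\end{equation}
and gave a fast factory for them with $\E[N]=f(p)/p$. His main result \cite[theorem 4 and corollary 1]{Mendo} is a lower bound of the same order. Suppose that $S$ is open and has $0$ as a limit point, and that $f:S\to(0,1)$ is any differentiable function with
\begin{equation}
\label{eq:growth}
f'(p)=\Omega(f(p)/p)\quad\text{as }p\to0.
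\end{equation}
Then every fast factory for $f$ has $\E[N]=\Omega(f(p)/p)$. For functions that satisfy both \eqref{eq:class} and \eqref{eq:growth}, his algorithm is therefore asymptotically optimal among fast factories.

The proof in \cite{Mendo} applies Wolfowitz's sequential Cram\'er--Rao inequality \cite{Wolfowitz}. Checking its hypotheses takes a locally uniform tail bound from \cite{Nacu}, continuity of $\E[N]$ in $p$, differentiation under the integral sign, and uniform convergence of a series of derivatives. In the present paper all of this, including the Cram\'er--Rao inequality, is replaced by a coupling and a union bound. The argument also answers two questions from \cite[section 6]{Mendo}, namely whether fastness and condition \eqref{eq:growth} can be relaxed. Fastness is never needed, and for the functions \eqref{eq:class} neither is \eqref{eq:growth}.

Section \ref{sec:algo} recalls the algorithm. Section \ref{sec:opt} states the lower bounds and compares them with earlier work. Section \ref{sec:ext} gives an extension, and Section \ref{sec:concl} concludes. The proofs, which rely on no cited result, are collected in Section \ref{sec:proofs}.

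From here on, a subscript in $\Pr_p$ or $\E_p$ indicates the parameter of the inputs, and $\mathbf 1\{\cdot\}$ is the indicator of an event. The notation $g(p)=\Omega(h(p))$ as $p\to0$ means that, for some $C,\delta>0$, $g(p)\geq Ch(p)$ on $S\cap(0,\delta)$. The value $\E_p[N]=\infty$ is allowed in all lower bounds.

\section{Simulation algorithm. Average number of inputs}
\label{sec:algo}

For $f$ as in \eqref{eq:class}, put $r_k=\sum_{j\geq k}c_j$ and $d_k=c_k/r_k$. If $r_k=0$, put $d_k=1$; the algorithm never reaches such an index.

\begin{algorithm}[{\cite[algorithm 1]{Mendo}}]
\label{algo}
For $i=1,2,\ldots$ in turn, read $X_i$. At the first $i$ for which $X_i=1$ or $U_i<d_i$, stop and return $Y=X_i$.
\end{algorithm}

\begin{theorem}[{\cite[theorems 1 and 2]{Mendo}}]
\label{thm:algo}
For any $f$ of the form \eqref{eq:class}, Algorithm \ref{algo} is a fast factory for $f$ on $(0,1)$, and $\E_p[N]=f(p)/p$.
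\end{theorem}

The value of $\E_p[N]$ can be found without summing a series. The output of Algorithm \ref{algo} equals the number of ones that it reads, and that number has mean $p\E_p[N]$.

\section{Optimality}
\label{sec:opt}

Two runs of a factory that share the sequence $\secu$ behave identically until their inputs differ. Inputs with parameters $p$ and $q$ can be coupled so that each pair differs with probability $|p-q|$. This leads to the following inequality.

\begin{proposition}
\label{prop:coupling}
Every factory for a function $f:S\to(0,1)$ satisfies
\begin{equation}
\label{eq:chord}
\E_p[N]\geq\frac{|f(p)-f(q)|}{|p-q|}
\qquad\text{for all distinct }p,q\in S.
\end{equation}
\end{proposition}

The left-hand side does not involve $q$, which can thus be sent to $p$ or to $0$.

\begin{theorem}
\label{thm:main}
Consider any factory, fast or not, for a function $f:S\to(0,1)$.
\begin{enumerate}
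\item[(a)] If $S$ is open and $f$ is differentiable, then $\E_p[N]\geq|f'(p)|$ for all $p\in S$. In particular, if $0$ is a limit point of $S$ and \eqref{eq:growth} holds, then $\E_p[N]=\Omega(f(p)/p)$ as $p\to0$.
\item[(b)] If $0$ is a limit point of $S$ and $f(q)\to0$ as $q\to0$ in $S$, then $\E_p[N]\geq f(p)/p$ for all $p\in S$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:opt}
For every $f$ of the form \eqref{eq:class} and every $p\in(0,1)$, Algorithm \ref{algo} minimizes $\E_p[N]$ among all factories for $f$ on $(0,1)$.
\end{corollary}

Theorem \ref{thm:main}(a) contains \cite[theorem 4]{Mendo}. Corollary \ref{cor:opt} contains \cite[corollary 1]{Mendo}, and shows that the constants there can be taken as $C=\delta=1$.

Mendo deduces his results from the following information bound, which he proves for fast factories \cite[theorem 3]{Mendo}. It is not used in the proof of Theorem \ref{thm:main}. It is included for comparison, and to show that it does not need fastness either.

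\begin{theorem}
\label{thm:info}
If $S$ is open and $f:S\to(0,1)$ is differentiable, every factory for $f$ satisfies
\begin{equation}
\label{eq:info}
\E_p[N]\geq f'(p)^2\,\frac{p(1-p)}{f(p)(1-f(p))}
\qquad\text{for all }p\in S.
\end{equation}
\end{theorem}

No novelty is claimed for the proof of Theorem \ref{thm:info} given below. It consists of Wald's relative entropy bound for the sample size of a sequential test \cite{Wald45}, followed by a limit. That route to Mendo's theorem is already much shorter than the original one, but it requires a change of measure, a convexity inequality and a second-order expansion. The route through Proposition \ref{prop:coupling} requires none of these.

Moreover, \eqref{eq:info} is too weak to give Corollary \ref{cor:opt}. Its right-hand side divided by $f(p)/p$ is
\begin{equation}
\label{eq:ratio}
\left(\frac{pf'(p)}{f(p)}\right)^2\frac{1-p}{1-f(p)}.
\end{equation}
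For $f(p)=p^a$, $a\in(0,1)$, which has the form \eqref{eq:class} by the binomial series, this ratio tends to $a^2$ as $p\to0$. Mixtures of functions of the form \eqref{eq:class} again have that form, and one of them is
\begin{equation}
f(p)=\int_0^1p^a\,\mathrm da=\frac{1-p}{\log(1/p)},
\qquad\text{with}\qquad
\frac{pf'(p)}{f(p)}=\frac1{\log(1/p)}-\frac p{1-p}.
\end{equation}
For this function \eqref{eq:growth} fails and \eqref{eq:ratio} tends to $0$, while Corollary \ref{cor:opt} still applies. On the other hand, \eqref{eq:info} is stronger than \eqref{eq:chord} for $f(p)=cp$ with $c>1$.

The closest earlier result to Proposition \ref{prop:coupling} in the literature on Bernoulli factories appears to be that of Nacu and Peres \cite[proposition 23]{Nacu}, who derive Lipschitz continuity of $f$ from a bound on the average number of inputs. Inequality \eqref{eq:chord} is a sharp version in which the average is taken at only one of the two points. This matters here because $\E_q[N]$ may be unbounded as $q\to0$.

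The tools themselves are classical. The coupling is the standard one from percolation theory \cite{Grimmett}. For finite decision trees, the bound $|f'(p)|\leq\E_p[N]$ is a familiar consequence of the Margulis--Russo formula and the fact that every pivotal input must be read (see \cite{ODonnell} for background). In that setting \eqref{eq:info} corresponds to an inequality of O'Donnell and Servedio \cite{OS}, and Dewan and Muirhead \cite{Dewan} obtain related bounds from the relative entropy of stopped sequences. The contribution of this paper is the observation that the coupling alone proves Mendo's theorem and yields the exact optimum.

\section{Extension to other functions}
\label{sec:ext}

The same argument gives the optimal cost when the limits at $0$ and $1$ are arbitrary distinct values.

\begin{proposition}
\label{prop:ext}
Let $f$ have the form \eqref{eq:class}, and let $g=\alpha(1-f)+\beta f$ for distinct $\alpha,\beta\in[0,1]$. The minimum of $\E_p[N]$ over all factories for $g$ on $(0,1)$ is $|\beta-\alpha|f(p)/p$, and a single factory attains it for every $p$.
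\end{proposition}

This covers $1-f$ and $\beta f$. With $\alpha=1-s$ and $\beta=1$, it also covers series as in \eqref{eq:class} whose coefficients sum to $s\in(0,1)$. The optimal factory may stop without reading any input, which \eqref{eq:model} permits.

\section{Conclusions and future work}
\label{sec:concl}

The average cost of a Bernoulli factory at $p$ is at least the absolute slope of every chord of the graph of $f$ through $(p,f(p))$. The tangent gives Mendo's asymptotic bound, and the chord to the origin gives the exact cost of his algorithm.

The lower bounds also hold for factories that do not use $\secu$, but Algorithm \ref{algo} is in general not one of these. The non-randomized variant in \cite[section 4]{Mendo} reads more inputs, and the optimal cost under that restriction is not determined here.

\section{Proofs}
\label{sec:proofs}

The following elementary case of Wald's equation will be used. Let $B_1,B_2,\ldots$ be Bernoulli variables with parameter $\theta>0$, such that each $B_i$ is independent of the event $\{N\geq i\}$. Since all terms are non-negative,
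\begin{equation}
\label{eq:wald}
\E[B_1+\cdots+B_N]
=\sum_{i=1}^\infty\Pr[N\geq i,\,B_i=1]
=\theta\sum_{i=1}^\infty\Pr[N\geq i]
=\theta\E[N].
\end{equation}
By \eqref{eq:model}, the event $\{N\geq i\}$ is determined by $\secu$ and $X_1,\ldots,X_{i-1}$. Thus \eqref{eq:wald} applies in particular to $B_i=X_i$ and to $B_i=1-X_i$.

\subsection{Proof of Theorem \ref{thm:algo}}

The event $N>n$ requires $X_1=\cdots=X_n=0$, so its probability is at most $(1-p)^n$. The algorithm therefore stops almost surely and is fast.

Let $L$ be the least $k$ with $U_k<d_k$. From $r_1=1$ and $r_k(1-d_k)=r_{k+1}$ it follows that $\Pr[L\geq k]=r_k$. Hence $\Pr[L=k]=c_k$, and $L$ is almost surely finite. The output is $0$ exactly when $X_1=\cdots=X_L=0$. As $L$ is independent of $\secx$, this has probability $\sum_kc_k(1-p)^k=1-f(p)$.

Lastly, $Y=X_1+\cdots+X_N$, so \eqref{eq:wald} gives $f(p)=p\E_p[N]$.
\qed

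\subsection{Proof of Proposition \ref{prop:coupling}}

Take independent variables $W_1,W_2,\ldots$, uniform on $(0,1)$ and independent of $\secu$, and set
\begin{equation}
X_i=\mathbf 1\{W_i<p\},\qquad X_i'=\mathbf 1\{W_i<q\},\qquad B_i=|X_i-X_i'|.
\end{equation}
Run the factory on $(X_i)$ and on $(X_i')$ with the same $\secu$. Both runs stop almost surely. Let $Y$ and $Y'$ be their outputs, and let $N$ be the number of inputs read by the first run.

If $B_1=\cdots=B_N=0$, the functions $\tau_0,\ldots,\tau_N$ and $\gamma_N$ receive the same arguments in both runs, so $Y=Y'$. Consequently $|Y-Y'|\leq B_1+\cdots+B_N$. Each $B_i$ is Bernoulli with parameter $|p-q|$, and it is independent of $\{N\geq i\}$ because it depends only on $W_i$. By \eqref{eq:wald},
\begin{equation}
|f(p)-f(q)|\leq\E|Y-Y'|\leq\E[B_1+\cdots+B_N]=|p-q|\E_p[N].
\end{equation}
\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:opt}}

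Letting $q\to p$ in \eqref{eq:chord} gives $\E_p[N]\geq|f'(p)|$. Thus $\E_p[N]\geq Cf(p)/p$ wherever $f'(p)\geq Cf(p)/p$, which proves (a). Letting $q\to0$ in \eqref{eq:chord} proves (b).

A function of the form \eqref{eq:class} tends to $1-\sum_kc_k=0$ at $0$, by monotone convergence. Hence (b) applies to it, and by Theorem \ref{thm:algo} the bound is attained by Algorithm \ref{algo}.
\qed

\subsection{Proof of Theorem \ref{thm:info}}

Fix $p,q\in S$, and assume $\E_p[N]<\infty$, as otherwise there is nothing to prove. For $s,t\in(0,1)$ write $b_s(1)=s$, $b_s(0)=1-s$ and
\begin{equation}
D(s,t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}.
\end{equation}

With inputs of parameter $s$, the probability that the factory reads exactly the word $x_1,\ldots,x_n$ and returns $y$ is $\prod_{i\leq n}b_s(x_i)$ times the probability of an event that involves only $\secu$. The second factor does not depend on $s$. Define $\Lambda=\prod_{i\leq N}b_q(X_i)/b_p(X_i)$. Summing over all finite words gives
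\begin{equation}
\E_p[\Lambda\,\mathbf 1\{Y=y\}]=\Pr\nolimits_q[Y=y]=b_{f(q)}(y),
\qquad y\in\{0,1\}.
\end{equation}
Hence $R=\Lambda\,b_{f(p)}(Y)/b_{f(q)}(Y)$ satisfies $\E_p[R]=1$.

By \eqref{eq:wald}, the numbers of ones and zeros read have the finite means $p\E_p[N]$ and $(1-p)\E_p[N]$. Thus $\log\Lambda$ is integrable, with mean $-\E_p[N]D(p,q)$. Since $\log R\leq R-1$,
\begin{equation}
\label{eq:kl}
D(f(p),f(q))-\E_p[N]\,D(p,q)=\E_p[\log R]\leq0.
\end{equation}
For fixed $s$, Taylor's formula gives $D(s,s+h)=h^2/(2s(1-s))+O(|h|^3)$. Dividing \eqref{eq:kl} by $(q-p)^2/2$ and letting $q\to p$ yields
\begin{equation}
\frac{f'(p)^2}{f(p)(1-f(p))}\leq\frac{\E_p[N]}{p(1-p)},
\end{equation}
which is \eqref{eq:info}.
\qed

\subsection{Proof of Proposition \ref{prop:ext}}

As $q\to0$, $|g(p)-g(q)|$ tends to $|\beta-\alpha|f(p)$, so the lower bound follows from \eqref{eq:chord}.

To attain it, use one auxiliary variable to choose among three branches. With probability $\min\{\alpha,\beta\}$ return $1$, and with probability $1-\max\{\alpha,\beta\}$ return $0$, in both cases without reading inputs. With the remaining probability $|\beta-\alpha|$ run Algorithm \ref{algo} with the other auxiliary variables, and return its output if $\beta>\alpha$ or the complement if $\beta<\alpha$. By Theorem \ref{thm:algo}, this simulates $g$ with $|\beta-\alpha|f(p)/p$ inputs on average.
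\qed

\end{document}
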